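\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Question}
\numberwithin{equation}{section}

\newcommand{\B}{\{0,1\}}
\newcommand{\ep}{\varepsilon}

\title{On Streaming Extractors for Sublogarithmic Entropy:\\
A Simpler Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reshef and Vadhan showed that a ``forgetless'' streaming algorithm with $S$
states can extract only $O(\log k)$ almost-uniform bits from oblivious
bit-fixing sources with $k$ random bits, once the input length $n$ is at
least $kS^k$.

We give a simpler proof. Their argument converts the algorithm to a normal
form and then applies the pigeonhole principle $k$ times. Ours gives each
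input position a label and observes that the labels are distinct, in the
manner of Seidenberg's proof of the Erd\H{o}s--Szekeres theorem. It needs
only $n>S+S^2+\cdots+S^{k-1}$. We also repair an off-by-one error in the
original statement.
\end{abstract}

\noindent{\bf Keywords:} pseudorandomness, randomness extractor, bit-fixing
source, streaming algorithm, Ramsey theory

\section{Introduction}

A deterministic extractor turns a sample from an imperfect source of
randomness into a nearly uniform string, without the help of a random seed.
This is possible only when the source has some structure. Among the first
structured sources to be considered~\cite{CGH,BBR} were the \emph{oblivious
bit-fixing sources (OBFSs)}, in which $k$ of the $n$ bits, at unknown
positions, are uniform and the others are constant.

How much can be extracted from an OBFS depends on how $k$ compares with $n$.
Kamp and Zuckerman~\cite{KZ} extract $\Omega(\log k)$ bits however large $n$
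is, while Gabizon, Raz and Shaltiel~\cite{GRS} extract almost all $k$ bits
when $k$ exceeds a suitable power of $\log n$. Reshef and Vadhan~\cite{RV}
proved that logarithmic output is unavoidable for small-space streaming
algorithms that are \emph{forgetless}, meaning that at each step some value
of the input bit permutes the states. Their main result
\cite[Theorem~3.6]{RV} states that such an extractor, with space $s$, error
$\ep$ and output length $m$, satisfies
\begin{equation}\label{eq:RV}
 s\le \frac{\log(n/k)}{k}
 \quad\Longrightarrow\quad
 m\le \log\frac{k}{1-\ep}.
\end{equation}

Cohen and Shinkar~\cite{CS} later used Ramsey's theorem to show that no
function at all extracts more than $\frac12\log k+O(1)$ bits when $n$ exceeds
a tower of height $k^2$, and Pudl\'ak and R\"odl~\cite{PR} relaxed the
requirement on $n$. Bounds for arbitrary functions cannot replace
\eqref{eq:RV}, since $k-O(1)$ bits can be extracted already at
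$k=(1+o(1))\log\log n$ when space is unrestricted~\cite{CS}. To our
knowledge, the argument of~\cite{RV} is the only earlier one that covers the
range of parameters in \eqref{eq:RV}.

All of these proofs look for a source on which the output depends only on a
Hamming weight. Reshef and Vadhan obtain one in three stages. They first
build an equivalent algorithm whose $0$-transitions are all the identity, by
negating input bits and inverting compositions of transitions. They then
pass through $k$ nested families of transitions, which agree along a longer
and longer sequence of states. Finally, they follow the new algorithm along
that sequence. Our results are as follows.

\begin{itemize}
\item We replace these three stages with one extremal argument about the
final states of the given algorithm. It uses no normal form, no iteration
and no induction. For an algorithm with $S=2^s$ states, it weakens the
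hypothesis from $n\ge kS^k$ to $n>S+S^2+\cdots+S^{k-1}$.

\item We determine when the exact constant in \eqref{eq:RV} is valid.
Lemma~3.3 of~\cite{RV} counts $k$ possible weights for a $k$-bit string,
where there are $k+1$; as a result, parity violates \eqref{eq:RV} at $k=1$.
We prove \eqref{eq:RV} as printed for all $m<k$, and with $k+1$ in the
numerator for all $m$. For every $m\ge k$, an example shows that the printed
bound is false and the corrected bound is attained.
\end{itemize}

We keep two ideas from~\cite{RV}: seeking a source on which the function is
symmetric, and fixing bits to the values that act as permutations. Viewing
the problem as one about colorings of subsets of $[n]$
follows~\cite{CS,PR}. The device of labelling each position by a largest
structure that ends there, and showing that the labels are distinct, comes
from Seidenberg's proof~\cite{Sei} of the Erd\H{o}s--Szekeres theorem on
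monotone subsequences; see~\cite{CK,MS} for extensions of it. Our
contribution is a label that makes this device work for streaming
algorithms.

\section{Preliminaries}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. As in~\cite{RV}, we
write $K=2^k$, $M=2^m$ and $S=2^s$. We always assume $1\le k\le n$ and
$0\le\ep<1$.

\begin{definition}[Statistical Distance]
For random variables $Y$ and $Z$ with values in a finite set $\Omega$, let
$\Delta(Y,Z)$ be the maximum of $|\Pr[Y\in D]-\Pr[Z\in D]|$ over all
\emph{tests} $D\subseteq\Omega$.
\end{definition}

\begin{definition}[Oblivious Bit-Fixing Source]
An \emph{$(n,k)$-OBFS} is a random string in $\B^n$ that has independent
uniform bits in some $k$ positions and constants in the others.
\end{definition}

\begin{definition}[Deterministic Extractor]
A function $f\colon\B^n\to\B^m$ is an \emph{$\ep$-extractor for
$(n,k)$-OBFSs} if $\Delta(f(X),U_m)\le\ep$ for each $(n,k)$-OBFS $X$, where
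$U_m$ is uniform on $\B^m$.
\end{definition}

\section{The lower bound and its tightness}

We first prove the theorem, using no outside results. We then give two
examples, which are not needed for the proof, that limit how far it can be
improved.

\subsection{The lower bound}

We begin with the reason that symmetry forces short output. This is
\cite[Lemma~3.3]{RV} with the count corrected.

\begin{lemma}\label{lem:weights}
Let $W$ be the number of heads in $k$ independent fair coin flips, and let
$y_0,\dots,y_k\in\B^m$ satisfy $\Delta(y_W,U_m)\le\ep$. Then
$(1-\ep)M\le k+1$. If $m<k$, then $(1-\ep)M\le k$.
\end{lemma}

\begin{proof}
The test $\{y_0,\dots,y_k\}$ gives $\ep\ge 1-(k+1)/M$. If $m<k$, then
$\Pr[W\in\{0,k\}]=2/K\le 1/M$, so the test $\{y_1,\dots,y_{k-1}\}$ gives
$\ep\ge(1-1/M)-(k-1)/M=1-k/M$.
\end{proof}

The model of computation is that of \cite[Definition~3.5]{RV}.

\begin{definition}[Streaming Algorithm]
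A \emph{streaming algorithm} with \emph{space} $s$ has a set $V$ of $S=2^s$
states, a start state $v_0$, transitions $\sigma_i^b\colon V\to V$ for
$i\in[n]$ and $b\in\B$, and an output map $\varphi\colon V\to\B^m$. On input
$x\in\B^n$ it computes $v_i=\sigma_i^{x_i}(v_{i-1})$ for $i=1,\dots,n$ and
outputs $\varphi(v_n)$. It is \emph{forgetless} if there is a string
$a\in\B^n$ for which every $\sigma_i^{a_i}$ is a permutation.
\end{definition}

The hypothesis of \eqref{eq:RV} says that $n\ge kS^k$, which implies the
hypothesis of the following theorem.

\begin{theorem}\label{thm:main}
Let $f\colon\B^n\to\B^m$ be an $\ep$-extractor for $(n,k)$-OBFSs, computed
by a forgetless streaming algorithm with $S$ states, where
$n>\sum_{\ell=1}^{k-1}S^\ell$. Then $m\le\log((k+1)/(1-\ep))$. If $m<k$,
then $m\le\log(k/(1-\ep))$.
\end{theorem}

\begin{proof}
Take $a$ as in the definition. For $T\subseteq[n]$, let $F(T)$ be the final
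state on the input obtained from $a$ by flipping the bits in $T$. For
$T,T'\subseteq[j-1]$ we have
\begin{equation}\label{eq:cancel}
 F(T)=F(T')\quad\Longrightarrow\quad F(T\cup\{j\})=F(T'\cup\{j\}).
\end{equation}
Indeed, the runs for $T$ and $T'$ apply the same permutations from step $j$
on, so if they end in the same state, they were in the same state just
before step~$j$.

Call $I\subseteq[n]$ \emph{symmetric}, with \emph{profile}
$(u_1,\dots,u_{|I|})$, if $F(T)=u_{|T|}$ for all nonempty $T\subseteq I$.
Singletons are symmetric, so for each $j\in[n]$ we may choose a largest
symmetric set $I_j$ whose last element is $j$. Label $j$ with the profile
of~$I_j$.

\smallskip\noindent\textit{The labels are distinct:}
Suppose that $i<j$ both have the label $(u_1,\dots,u_\ell)$. Given
$T\subsetneq I_i$, choose $T'\subseteq I_j\setminus\{j\}$ with $|T'|=|T|$.
Both sets lie in $[j-1]$, and $F(T)=F(T')$ because the profiles agree. By
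\eqref{eq:cancel},
\[
 F(T\cup\{j\})=F(T'\cup\{j\})=u_{|T|+1}.
\]
So for $1\le t\le\ell$, every $t$-element subset of $I_i\cup\{j\}$ has value
$u_t$, whether or not it contains $j$. As there is only one subset of size
$\ell+1$, the set $I_i\cup\{j\}$ is symmetric. It ends at $j$ and is larger
than $I_j$, a contradiction.

\smallskip\noindent\textit{Counting the labels:}
Fewer than $n$ nonempty sequences of states have length less than $k$, so
some $I_j$ has at least $k$ elements. Let $X$ be uniform on $k$ of these
positions and equal to $a$ elsewhere. Then $f(X)$ depends only on the number
of positions in which $X$ differs from $a$, and Lemma~\ref{lem:weights}
gives both bounds.
\end{proof}

For $S,k\ge2$ the sum in Theorem~\ref{thm:main} is less than $2S^{k-1}$. The
theorem therefore allows space up to $(\log n-1)/(k-1)$, compared with
$(\log n-\log k)/k$ in \eqref{eq:RV}.

\subsection{The examples}

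The first example shows that the condition $m<k$ excludes only those pairs
$(m,k)$ for which \eqref{eq:RV} is false.

\begin{proposition}\label{prop:constant}
Let $m\ge k$ and $n\ge k(k+1)^k$, and put $\ep=1-(k+1)/M$. Some
$\ep$-extractor $f\colon\B^n\to\B^m$ for $(n,k)$-OBFSs is computed by a
forgetless streaming algorithm with space $s\le\log(n/k)/k$. For this
extractor, $m=\log((k+1)/(1-\ep))$.
\end{proposition}

\begin{proof}
Let $f(x)=\sum_i x_i \bmod (k+1)$, written with $m$ bits; this is possible
because $k+1\le K\le M$. A counter with $k+1$ states computes $f$, and all
its transitions are permutations. On any $(n,k)$-OBFS, $f$ takes exactly
$k+1$ values, each with probability at least $1/K\ge1/M$. The distance from
uniform is therefore the density of the values that are missed, which is
$1-(k+1)/M$.
\end{proof}

The second example shows that the number of positions needed to find a
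symmetric set in our proof is optimal up to a factor $1+o(1)$, for fixed $k$
and $S\to\infty$.

\begin{proposition}\label{prop:count}
Let $S\ge k\ge2$ and $n=(S-1)(S-2)\cdots(S-k+1)$. There is a streaming
algorithm with $S$ states, forgetless with $a=0^n$, whose function $F$ has
no symmetric set of size $k$.
\end{proposition}

\begin{proof}
Let $V=\{0,\dots,S-1\}$ and $v_0=0$. Give each position $j$ its own sequence
$(c_1,\dots,c_{k-1})$ of distinct nonzero states. Let $\sigma_j^0$ be the
identity and $\sigma_j^1$ the cycle $(0\ c_1\ \cdots\ c_{k-1})$.

Suppose that $I$ is symmetric with profile $(u_1,\dots,u_k)$, and put
$u_0=0$. Let $j$ be either of the last two elements of $I$. For
$0\le t\le k-2$ there is a $t$-element set $T\subseteq I\cap[j-1]$, and so
$u_{t+1}=F(T\cup\{j\})=\sigma_j^1(u_t)$. Both positions were thus given the
sequence $(u_1,\dots,u_{k-1})$, a contradiction.
\end{proof}

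\section{Future work}

Forgetlessness enters our proof only through \eqref{eq:cancel}. The argument
does not settle the question, raised in~\cite{RV}, of whether it is needed.

\begin{question}
For constant $\ep$, does $s\le\log(n/k)/k$ force $m=O(\log k)$ for arbitrary
streaming algorithms?
\end{question}

Proposition~\ref{prop:count} concerns only exact symmetry around one string
$a$. A source can force short output without having this form, so the
theorem itself may hold for larger space.

\begin{question}
For constant $\ep$, how much space does a forgetless streaming algorithm
need in order to extract $\omega(\log k)$ bits from $(n,k)$-OBFSs?
\end{question}

\end{document}
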